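\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[1]{\Bigl(\frac{#1}{5}\Bigr)}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Kummer structures over non-closed fields}
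\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex abelian surface $A$ and its dual $\widehat A$ have isomorphic
Kummer surfaces. We decide, for every abelian surface over a field $k$ of
characteristic $0$, whether this remains true over $k$. The only obstruction
lives at the prime $5$. If the Galois group acts trivially on the geometric
N\'eron--Severi group, then $\Km(A)$ and $\Km(\widehat A)$ fail to be
isomorphic exactly when $5$ divides both $[k(A[2]):k]$ and the degree of every
polarization of $A$. This happens over $\Q$. We also show that every $K3$
surface which is derived equivalent to $\Km(A)$ over $k$ is isomorphic to
$\Km(A)$ or to $\Km(\widehat A)$. For $A$ of geometric Picard number one we
solve Shioda's problem over $k$, that is, we find all abelian surfaces with
the same Kummer surface as $A$.
\end{abstract}

\maketitle

\section*{Introduction}

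The Kummer surface $\Km(A)$ of an abelian surface $A$ is the minimal
resolution of $A/\{\pm1\}$. Shioda \cite{S1} asked whether it determines $A$.
Over $\C$ this is well understood. A surface $A$ with a polarization of type
$(1,t)$ has a distinguished quotient $A_d$ for every $d\|t$, i.e.\ for every
divisor $d$ of $t$ prime to $t/d$, and $A_t$ is the dual surface $\widehat A$.
Gritsenko and Hulek \cite{GH} proved that all $A_d$ have the same Kummer
surface. By Hosono, Lian, Oguiso and Yau \cite{HLOY} two complex abelian
surfaces have isomorphic Kummer surfaces if and only if they are derived
equivalent.

These isomorphisms come from the Torelli theorem. They are not canonical, and
their construction says nothing about their field of definition. For the
generalized Kummer fourfolds of $A$ and $\widehat A$, Frei, Honigs and Voight
\cite{FH}, \cite{FHV} found examples over $\Q$ which are distinguished by the
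Galois action on cohomology. This method cannot work for surfaces, because
$\Km(A)$ and $\Km(\widehat A)$ are derived equivalent over the ground field
$k$. Our aim is to decide when they are isomorphic over $k$.

In \S\,1 we attach to a derived equivalence of $K3$ surfaces over $k$ a system
of $p$-adic isometries, and to such a system a sign defined by spinor norms.
Passing from local to global isometries by means of spinor norms is the
classical method of Eichler and Kneser (see \cite{OM}, and Miranda and Morrison
\cite{MM} for its use with embeddings of lattices). The difference between
derived equivalence and isomorphism of $K3$ surfaces in the presence of a group
action has been studied by Hassett and Tschinkel \cite{HT1}, \cite{HT2}.

In \S\,2 we apply this to Kummer surfaces. The exceptional curves always
provide a Galois invariant binary lattice of discriminant $-15$, and as a
result only the prime $5$ can cause trouble. We call $A$ exceptional if $5$
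divides $[k(A[2]):k]$ and the degree of every polarization of $A$ defined over
$k$. If $A$ is not exceptional, then $\Km(A)\cong\Km(\widehat A)$. In all cases
these two surfaces are the only Fourier--Mukai partners of $\Km(A)$ over $k$
(Theorem \ref{partners}). Over $\C$ a Kummer surface has no partner other than
itself by a theorem of Mukai \cite{M}.

In \S\,3 we prove that the obstruction at $5$ is real. It comes from a lattice
of rank $12$ in the Kummer lattice, which we identify with the lattice spanned
by the icosahedral root system over the ring of fifth roots of unity. For
exceptional $A$ the two Kummer surfaces are not isomorphic, apart from one
explicit case with real multiplication. (Theorem \ref{main} gives the complete
criterion.) If $A$ has geometric Picard number one, we then find all Kummer
structures on $\Km(A)$ over $k$. Up to quadratic twist they are given by all of
the $A_d$ or, in the exceptional case, by exactly one half of them. We end with
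two Kummer surfaces over $\Q$ which become isomorphic over an extension $K$ if
and only if $x^5+(x+1)^2$ is reducible over $K$.

\section{$K3$ surfaces and the spinor norm}

Throughout, $k$ is a field of characteristic $0$ and $\Gamma=\Gal(\bar k/k)$.
A bar denotes base change to $\bar k$. Isomorphisms are defined over $k$ unless
we say otherwise. Two varieties are derived equivalent over $k$ if there is a
Fourier--Mukai equivalence between them whose kernel is defined over $k$.

In the proofs we assume that $k$ is finitely generated and fix an embedding
$\bar k\subset\C$. This is no restriction. The varieties, isomorphisms and
kernels in question descend to a finitely generated subfield of $k$. Our
hypotheses on an abelian surface $A$ will involve only the finite image of
$\Gamma$ in $\GL(A[2])\times\OO(\NS(\bar A))$, and this image is the same for
all sufficiently large finitely generated subfields.

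For a $K3$ surface $X$ over $k$ put
\[
L_X=H^2(X(\C),\Z),\qquad
L_{X,p}=L_X\otimes\Z_p=H^2_{\text{\'et}}(\bar X,\Z_p(1)).
\]
The group $\Gamma$ acts on each $L_{X,p}$ by isometries. We call a map
$L_X\otimes\Q\to L_Y\otimes\Q$ \emph{equivariant} if it commutes with $\Gamma$
after tensoring with $\Q_p$, for every $p$. Let $T_X\subset L_X$ be the
transcendental lattice and
\[
N_X=\NS(\bar X)^\Gamma .
\]
The lattice $N_X$ contains an ample class, so it is hyperbolic. An isometry of
$N_X\otimes\Q$ or $N_X\otimes\Q_p$ will always be extended by the identity on
the orthogonal complement. It then commutes with $\Gamma$.

We write $Q(x)=x^2/2$ and denote by
\[
s_x(y)=y-\frac{x\cdot y}{Q(x)}\,x
\]
the reflection in $x$. It preserves $L_{X,p}$ if $x\in L_{X,p}$ and $Q(x)$ is a
unit. The spinor norm $\theta$, with values modulo squares, is normalized by
$\theta(s_x)=Q(x)$. Since $L_X$ is even and unimodular, its spinor norm is
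defined over the ring $\Z_p$ (see \cite[Ch.~IV]{K}). Thus
\begin{equation}\label{units}
\theta\bigl(\OO(L_{X,p})\bigr)\subset \Z_p^\times/(\Z_p^\times)^2 ,
\end{equation}
and for odd $p$ the map $\theta$ commutes with reduction modulo $p$.

The following form of the Torelli theorem is well known (compare \cite{BLL}).

\begin{lemma}\label{torelli}
If there is an equivariant Hodge isometry $\psi:L_X\to L_Y$, then $X\cong Y$.
\end{lemma}

\begin{proof}
After a change of sign $\psi$ respects the positive cones. The image of the
ample cone of $\bar X$ is then a $\Gamma$-stable chamber of the Weyl group $W$
of $\bar Y$. There is a unique $w\in W$ which carries it to the ample cone of
$\bar Y$. Since $\Gamma$ normalizes $W$, uniqueness shows that $w$ commutes
with $\Gamma$. By the strong Torelli theorem \cite[Ch.~7]{H} the map $w\psi$ is
induced by a unique isomorphism $X_\C\to Y_\C$. It is defined over $\bar k$
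because $K3$ surfaces have no vector fields. Its Galois conjugates induce the
same map on cohomology and hence coincide with it.
\end{proof}

\begin{definition}
An \emph{adelic isometry} from $X$ to $Y$ is a pair $f=(\varphi,(h_p))$. Here
$\varphi:L_X\otimes\Q\to L_Y\otimes\Q$ is an equivariant Hodge isometry, the
$h_p\in\OO(N_X\otimes\Q_p)$ are almost all equal to $1$, and
\[
\varphi h_p(L_{X,p})=L_{Y,p}\qquad\text{for every prime }p .
\]
Its \emph{sign} is the product of Hilbert symbols
\[
\eps(f)=\prod_p\bigl(\theta(h_p),5\bigr)_p .
\]
\end{definition}

We recall that $(c,5)_p=\bigl(\frac p5\bigr)^{\ord_p c}$ for $p\ne5$, including
$p=2$, and that $(c,5)_5=\bigl(\frac c5\bigr)$ for a $5$-adic unit $c$. For
$c\in\Q^\times$ the product of the $(c,5)_p$ over all primes is $1$.

Adelic isometries can be composed and inverted by the rules
\[
(\varphi',(h'_p))\circ(\varphi,(h_p))
=\bigl(\varphi'\varphi,(\varphi^{-1}h'_p\varphi h_p)\bigr),\qquad
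(\varphi,(h_p))^{-1}=\bigl(\varphi^{-1},(\varphi h_p^{-1}\varphi^{-1})\bigr),
\]
and the sign is multiplicative. An isomorphism defines an adelic isometry with
all $h_p=1$, whose sign is $1$.

\begin{lemma}\label{derived}
If the $K3$ surfaces $X$ and $Y$ are derived equivalent over $k$, then there is
an adelic isometry from $X$ to $Y$.
\end{lemma}

\begin{proof}
The equivalence induces a Hodge isometry of Mukai lattices
\[
\Phi:L_X\oplus U\to L_Y\oplus U
\]
(see \cite{M}, \cite[Ch.~16]{H}). Here $U=H^0\oplus H^4$ is a hyperbolic plane
on which $\Gamma$ acts trivially, with the usual Tate twists. The map $\Phi$ is
equivariant, as it is given by an algebraic class defined over $k$. Hence
$U'=\Phi^{-1}(U)$ lies in $N_X\oplus U$. Choose bases $e,e'$ of $U$ and $v,v'$
of $U'$ consisting of isotropic vectors with $e\cdot e'=v\cdot v'=1$.

Let $R$ be $\Q$ or $\Z_p$. For $y\in N_X\otimes R$ we have the Eichler
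transvection
\[
t_y:\ ae+be'+x\ \longmapsto\ (a-x\cdot y-bQ(y))\,e+be'+(x+by)
\]
of $(L_X\oplus U)\otimes R$. Let $G_R$ be the group generated by the $t_y$ and
the exchange of $e$ and $e'$. We claim that some element of $G_R$ carries
$U'\otimes R$ to $U\otimes R$.

Write $v=ae+be'+x$ and $v'=a'e+b'e'+x'$. If neither $a$ nor $b$ is a unit, then
$x\cdot x'$ is a unit, and $t_{x'}$ turns $a$ into a unit. Using the exchange
we may therefore assume that $b$ is a unit. Then $t_{-x/b}$ takes the isotropic
vector $v$ to $be'$, and after another exchange $v=be$. Now $b'=b^{-1}$ is a
unit, and $t_{-x'/b'}$ fixes $v$ and moves $v'$ into $U\otimes R$. This proves
the claim.

Choose $w_R\in G_R$ with $w_R(U\otimes R)=U'\otimes R$. Then $\Phi w_R$ maps
$L_X\otimes R$ onto $L_Y\otimes R$, and $w_R$ is the identity on the orthogonal
complement of $N_X\oplus U$. We take for $\varphi$ the restriction of
$\Phi w_\Q$ and for $h_p$ the restriction of $w_\Q^{-1}w_{\Z_p}$. For almost
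all $p$ we have $\varphi(L_{X,p})=L_{Y,p}$, and there we replace $h_p$ by $1$.
\end{proof}

\begin{proposition}\label{approx}
Suppose that $N_X$ has rank at least $3$ and contains a vector $r$ with
$Q(r)=-1$. Suppose also that $Q$ takes every unit value on $N_X\otimes\Z_p$ for
all $p\ne3,5$. Let $f$ be an adelic isometry from $X$ to $Y$. If $\eps(f)=1$,
or if $Q$ also takes every unit value on $N_X\otimes\Z_5$, then $X\cong Y$.
\end{proposition}

\begin{proof}
Let $f=(\varphi,(h_p))$. Replacing $h_p$ by $h_ps_r$ where necessary, we may
assume that $\det h_p=1$ for all $p$. The sign does not change, since
$(-1,5)_p=1$ for every $p$. Put
\[
K_p=\{h\in\SO(N_X\otimes\Q_p)\mid h(L_{X,p})=L_{X,p}\}.
\]
This is an open subgroup, equal to $\SO(N_X\otimes\Z_p)$ for almost all $p$. It
contains $s_rs_y$ whenever $y\in N_X\otimes\Z_p$ and $Q(y)$ is a unit. Hence
$\theta(K_p)$ contains all units for $p\neq 3,5$.

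Choose $c\in\Q^\times$ such that $\theta(h_p)/c$ is the class of a unit for
every $p$. As $-1$ is not a square in $\Q_3$, we can fix the sign of $c$ so
that $\theta(h_3)/c$ is a square. By the product formula
\[
\eps(f)=\bigl(\theta(h_5)/c,\,5\bigr)_5 .
\]
If $\eps(f)=1$, then $\theta(h_5)/c$ is a square. Under the other hypothesis
$\theta(K_5)$ contains all units. In both cases we can multiply each $h_p$ on
the right by an element of $K_p$ and obtain $\theta(h_p)=c$ for all $p$.

The space $N_X\otimes\Q$ is indefinite of dimension at least $3$. Therefore
$\theta$ maps $\SO(N_X\otimes\Q)$ onto $\Q^\times/(\Q^\times)^2$, and its
kernel is dense in the group of finite adelic rotations of spinor norm $1$
\cite[101:8 and 104:4]{OM}. Choose a rational rotation $h'$ with
$\theta(h')=c$ and approximate $(h'^{-1}h_p)$. This gives
$h\in\SO(N_X\otimes\Q)$ with $h\in h_pK_p$ for all $p$. Then $\varphi h$ maps
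$L_X$ onto $L_Y$, and Lemma \ref{torelli} applies.
\end{proof}

To prove that two surfaces are not isomorphic we shall have to compute signs.

\begin{lemma}\label{sign}
{\rm 1.} Let $f=(g,(h_p))$ be an adelic isometry from $X$ to itself. Then
$\eps(f)$ is the Legendre symbol of the spinor norm of $gh_5$ on $L_X/5L_X$.

{\rm 2.} Let $u$ be an isometry of a non-degenerate quadratic space over $\F_5$
which preserves a subspace $P$, and put $R=P\cap P^\perp$. Then, modulo
squares,
\[
\theta(u)=\det(u|_R)\;\theta(u|_{P/R})\;\theta(u|_{P^\perp/R}).
\]
\end{lemma}

\begin{proof}
1. Since $\theta(g)$ is rational, $\eps(f)=\prod_p(\theta(gh_p),5)_p$. By
\eqref{units} the factors with $p\ne5$ are trivial.

2. The stabilizer of the isotropic subspace $R$ is the semidirect product of a
$5$-group and $\GL(R)\times\OO(R^\perp/R)$. The spinor norm is trivial on the
$5$-group. On $\GL(R)$ it is the determinant, because the isometry
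$\operatorname{diag}(a,a^{-1})$ of a hyperbolic plane has spinor norm $a$.
Finally, $R^\perp/R$ is the orthogonal sum of $P/R$ and $P^\perp/R$.
\end{proof}

\section{Fourier--Mukai partners of Kummer surfaces}

Let $A$ be an abelian surface over $k$ and $X=\Km(A)$. By $A[2]$ we mean the
group of geometric $2$-torsion points, and $E_a\in L_X$ is the class of the
exceptional curve over $a\in A[2]$. We identify
\[
H^2(A,\Z)=\wedge^2H_1(A,\Z),\qquad A[2]=H_1(A,\Z)/2H_1(A,\Z).
\]
Pulling back to the blow-up of $A$ in $A[2]$ and pushing forward to $X$ defines
an equivariant map $\alpha:H^2(A,\Z)\to L_X$. We need the following standard
facts (see \cite{N1}, \cite[Ch.~VIII]{BHPV}).

\begin{itemize}
\item[(K1)] The map $\alpha$ doubles the intersection form. Its image is the
orthogonal complement of the sixteen classes $E_a$.
\item[(K2)] A vector $\frac12\sum n_aE_a$ lies in $L_X$ if and only if the $n_a$
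are integers and $a\mapsto n_a\bmod 2$ is an affine function on $A[2]$.
\item[(K3)] The lattice $L_X$ is generated by the image of $\alpha$, the $E_a$
and the vectors $\frac12\bigl(\alpha(x)+\sum_{a\in\Pi}E_a\bigr)$. Here $\Pi$ is
a translate of a plane $\Pi_0\subset A[2]$, and $x$ is any class whose
reduction modulo $2$ generates $\wedge^2\Pi_0$.
\end{itemize}

In particular, for odd $p$ the lattice $L_{X,p}$ is the orthogonal sum of
$\alpha(H^2(A,\Z_p))$ and the lattices $\Z_pE_a$.

\begin{lemma}\label{poincare}
The surfaces $\Km(A)$ and $\Km(\widehat A)$ are derived equivalent over $k$.
\end{lemma}

\begin{proof}
Over $\bar k$ this is a known construction. The McKay correspondence \cite{BKR}
identifies the derived category of $\Km(A)$ with the $\{\pm1\}$-equivariant
derived category of $A$, and likewise for $\widehat A$. The Poincar\'e bundle,
linearized for the involution $(-1,-1)$, identifies the two equivariant
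categories \cite{P}. The McKay kernel is the structure sheaf of the blow-up of
the $2$-torsion, and the linearization is determined by requiring it to be
trivial at the origin. Hence the kernel of the composite is defined over $k$.
\end{proof}

Let $H\in\NS(\bar A)^\Gamma$ be a primitive ample class with $H^2=2t$. It
defines a polarization $\lambda_H:A\to\widehat A$ of type $(1,t)$ over $k$. For
$d\|t$ put $t_d=t/d$ and, as in \cite[\S\,1]{GH},
\[
A_d=A/(A[d]\cap\ker\lambda_H).
\]
The quotient map $\pi_d:A\to A_d$ has degree $d^2$. We have
$A_t\cong\widehat A$. More generally, $\lambda_H$ is symmetric, and dualizing
its factorization through $A_{t_d}$ shows that $A_d$ is the dual of $A_{t_d}$.

\begin{proposition}\label{isogeny}
{\rm 1.} The map $\psi_d=\frac1d(\pi_d)_*:H^2(A,\Q)\to H^2(A_d,\Q)$ is an
equivariant Hodge isometry. The lattice $H^2(A,\Z_p)$ is mapped onto
$H^2(A_d,\Z_p)$ by $\psi_d$ if $p\nmid d$, and by $\psi_ds_H$ if $p\mid d$.

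{\rm 2.} If $d$ is odd, there is an adelic isometry from $\Km(A)$ to
$\Km(A_d)$ of sign
\begin{equation}\label{epsd}
\eps(d)=\begin{cases}
\phantom{-}\displaystyle\leg{d}&\text{if }5\nmid d,\\[2.5mm]
-\displaystyle\leg{t_d}&\text{if }5\mid d.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
1. Only the case $p\mid d$ needs an argument. Choose a basis $e_1,\dots,e_4$ of
$H_1(A,\Z)$ in which the Riemann form of $H$ is
$e_1^*\wedge e_3^*+t\,e_2^*\wedge e_4^*$, and write $e_{ij}=e_i\wedge e_j$. As a
bivector, $H=\pm(te_{13}+e_{24})$. The lattice $H_1(A_d,\Z)$ has the basis
$e_1,\,e_2/d,\,e_3,\,e_4/d$. Hence $\psi_d^{-1}H^2(A_d,\Z)$ has the basis
\[
de_{13},\quad e_{24}/d,\quad e_{12},\quad e_{14},\quad e_{23},\quad e_{34}.
\]
The reflection $s_H$ fixes the last four vectors, and
\[
s_H(e_{24})=-te_{13},\qquad s_H(e_{13})=-e_{24}/t .
\]
Since $t/d$ is a $p$-adic unit, the assertion follows.

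2. Define an equivariant Hodge isometry $\varphi$ by
\[
\varphi(\alpha(x))=\alpha(\psi_dx),\qquad \varphi(E_a)=E_{\pi_d(a)} .
\]
Put $h_p=s_{\alpha(H)}$ for $p\mid d$ and $h_p=1$ otherwise. For odd $p$ the
condition on the lattices follows from part~1. For $p=2$ it follows from (K3),
since $\pi_d$ is an isomorphism on $H_1\otimes\Z_2$ and $d\equiv1\bmod2$. We
have $Q(\alpha(H))=2t$, so the sign is $\prod_{p\mid d}(2t,5)_p$. If $5\nmid d$
this equals $\bigl(\frac d5\bigr)$. If $5\mid d$, the product formula turns it
into
\[
\prod_{p\nmid d}(2t,5)_p=\leg{2t_d}=-\leg{t_d}.\qedhere
\]
\end{proof}

\begin{definition}
The abelian surface $A$ is \emph{exceptional} over $k$ if $5$ divides
$[k(A[2]):k]$ and $5$ divides $x^2$ for every $x\in\NS(\bar A)^\Gamma$.
\end{definition}

Every invariant class is congruent modulo $5$ to an invariant ample class. So
the second condition says that all polarizations of $A$ defined over $k$ have
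degree divisible by $5$. The first condition is already very restrictive. In
what follows $\zeta$ is a primitive fifth root of unity.

\begin{lemma}\label{five}
Suppose that $5$ divides $[k(A[2]):k]$. Then some $\sigma\in\Gamma$ acts on the
$2$-adic Tate module of $A$ with order $5$, and the following statements hold.

{\rm 1.} The element $\sigma$ makes $A[2]$ a line over $\Z[\zeta]/2=\F_{16}$.
It acts trivially on $\NS(\bar A)$.

{\rm 2.} For every primitive $x\in\NS(\bar A)$ the integer $x^2/2$ is odd.

{\rm 3.} The rank of $\NS(\bar A)$ is at most $2$. If it is $2$, then
$\NS(\bar A)\otimes\Z_2$ is unimodular.

{\rm 4.} If $g$ is an equivariant Hodge isometry of $T_X$, then $g$ or $-g$ has
odd order.
\end{lemma}

\begin{proof}
The element $\sigma$ exists because the kernel of
$\GL_4(\Z_2)\to\GL_4(\F_2)$ is a pro-$2$ group. The fifth cyclotomic polynomial
is irreducible modulo $2$, so it is the characteristic polynomial of $\sigma$.
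This gives the structure of $A[2]$. The $2$-adic cyclotomic character is the
multiplier of the Weil pairing and is therefore trivial on $\sigma$. It follows
that there is an orthogonal decomposition
\[
H^2(A,\Z_2)=I\oplus I',
\]
where the lattice $I$ of $\sigma$-invariants has rank $2$ and $I'$ is free of
rank one over $\Z_2[\zeta]$. As $\NS(\bar A)$ has rank at most $4$ and contains
an invariant class, an automorphism of order $5$ coming from $\Gamma$ is
impossible. Thus $\NS(\bar A)\otimes\Z_2$ is a primitive sublattice of $I$.
This proves 1 and 3.

A primitive class $x$ defines a non-zero $\sigma$-invariant alternating form on
$A[2]$. Its radical is an $\F_{16}$-subspace and hence zero. So the Pfaffian
$x^2/2$ is odd.

The Hodge isometries of $T_X$ form a finite group, which is $\{\pm1\}$ if the
rank of $T_X$ is odd \cite[Ch.~3, \S\,3]{H}. In the remaining case
$T_X\otimes\Z_2=\alpha(I')$. Since $g$ commutes with $\sigma$, it acts as a
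root of unity of the field $\Q_2(\zeta)$, and these have order dividing $30$.
\end{proof}

If $A$ is exceptional, then $t$ is odd and divisible by $5$. Taking $d=t$ in
Proposition \ref{isogeny} we obtain the following statement.

\begin{corollary}\label{minus}
If $A$ is exceptional, there is an adelic isometry of sign $-1$ from $\Km(A)$
to $\Km(\widehat A)$.
\end{corollary}

\begin{proposition}\label{kummer}
Let $f$ be an adelic isometry from $X=\Km(A)$ to a $K3$ surface $Y$. If
$\eps(f)=1$, or if $A$ is not exceptional, then $X\cong Y$.
\end{proposition}

\begin{proof}
We check the hypotheses of Proposition \ref{approx}. The lattice $N_X$ contains
the independent vectors $\alpha(H)$, $E_0$ and $\delta=\frac12\sum_aE_a$, and
\[
Q(xE_0+y\delta)=-(x^2+xy+4y^2).
\]
In particular $Q(E_0)=-1$. This binary form has discriminant $-15$, so it takes
every unit value over $\Z_p$ for $p\ne3,5$.

Suppose that $A$ is not exceptional. Then $N_X$ contains a vector $y$
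orthogonal to $E_0$ with $5\nmid Q(y)$. Indeed, if $5\nmid[k(A[2]):k]$ we take
the sum of the $E_a$ over a Galois orbit of non-zero points. Otherwise we take
$\alpha(x)$ for an invariant class $x$ with $5\nmid x^2$. The plane spanned by
$E_0$ and $y$ is unimodular over $\Z_5$, and $Q$ takes every unit value on it.
\end{proof}

\begin{theorem}\label{partners}
Let $A$ be an abelian surface over a field $k$ of characteristic $0$.

{\rm (i)} A $K3$ surface $Y$ is derived equivalent to $\Km(A)$ over $k$ if and
only if it is isomorphic to $\Km(A)$ or to $\Km(\widehat A)$.

{\rm (ii)} If $A$ is not exceptional, then $\Km(A)\cong\Km(\widehat A)$.
\end{theorem}

\begin{proof}
Both Kummer surfaces are derived equivalent to $\Km(A)$ by Lemma
\ref{poincare}. Let $Y$ be any $K3$ surface with this property. Lemma
\ref{derived} gives an adelic isometry $f$ from $\Km(A)$ to $Y$. If $A$ is not
exceptional or if $\eps(f)=1$, then $Y\cong\Km(A)$ by Proposition \ref{kummer}.
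In particular (ii) holds. In the remaining case we compose $f$ with the inverse
of the adelic isometry of Corollary \ref{minus}. The result goes from
$\Km(\widehat A)$ to $Y$ and has sign $1$. Hence $Y\cong\Km(\widehat A)$.
\end{proof}

\begin{remark}
Thus the property of being the Kummer surface of an abelian surface over $k$ is
a derived invariant of $K3$ surfaces over $k$.
\end{remark}

\section{The icosahedral lattice and Shioda's problem}

It remains to decide whether the two surfaces of Theorem \ref{partners} are
different when $A$ is exceptional. Suppose for the moment that $A$ is
exceptional and that $\Gamma$ acts non-trivially on $\NS(\bar A)$. By Lemma
\ref{five} this lattice has rank $2$. Its invariant part is generated by an
ample class $H$. The orthogonal complement of $H$ is generated by a class $D$,
on which $\Gamma$ acts through a non-trivial quadratic character $\chi$. We
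write
\begin{equation}\label{tmD}
H^2=2t,\qquad D^2=-2m,\qquad \Delta=|\det\NS(\bar A)| .
\end{equation}
The integers $t$, $m$ and $\Delta$ are odd by Lemma \ref{five}.

\begin{definition}
An exceptional surface $A$ is \emph{reflective} if $\Gamma$ acts non-trivially
on $\NS(\bar A)$ and
\[
t=m\Delta,\qquad m\equiv\pm1\bmod5 .
\]
\end{definition}

\begin{theorem}\label{main}
Let $A$ be an abelian surface over a field $k$ of characteristic $0$. The
surfaces $\Km(A)$ and $\Km(\widehat A)$ are non-isomorphic over $k$ if and only
if $A$ is exceptional and not reflective.
\end{theorem}

The proof needs two lemmas on lattices. The first explains the word reflective.
For a primitive class $H$ we write $H^\perp$ for its orthogonal complement in
$H^2(A,\Z)$.

\begin{lemma}\label{glue}
{\rm 1.} Let $H$ and $H'$ be primitive ample classes of square $2t$ on complex
abelian surfaces $A$ and $A'$. For every prime $p$, an isometry
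$H^\perp\to H'^\perp$ extends to an isometry $H^2(A,\Z_p)\to H^2(A',\Z_p)$
which sends $H$ to $\pm H'$.

{\rm 2.} In the situation of \eqref{tmD}, the reflection $s_D$ preserves
$H^\perp$ if and only if $t=m\Delta$.
\end{lemma}

\begin{proof}
1. The isometries of the discriminant form of $\langle2t\rangle$ are the
classes $\xi\bmod2t$ with $\xi^2\equiv1\bmod4t$. Each acts as $\pm1$ on every
primary component. Now apply Nikulin's gluing criterion \cite[\S\,1.5]{N2} over
$\Z_p$.

2. Let $n$ be the index of $\Z H\oplus\Z D$ in $\NS(\bar A)$, so that
$n^2\Delta=4tm$. Since $H^2(A,\Z)$ is unimodular, its image under
$x\mapsto(x\cdot H,\,x\cdot D)$ has index $n$ in $\Z^2$, and the first
coordinate takes every value. Hence $D\cdot H^\perp=n\Z$. In particular
$n\mid 2m$, and $s_D$ preserves $H^\perp$ if and only if $m\mid n$. As $m$ and
$\Delta$ are odd, $n$ is even and the last condition means that $n=2m$. This is
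equivalent to $t=m\Delta$.
\end{proof}

\begin{remark}
Reflections of $H^\perp$ also describe the Humbert surfaces along which the
moduli space of $(1,t)$-polarized abelian surfaces is ramified over its
quotient by the involutions $A\mapsto A_d$. See \cite[Theorem~3.4]{GH} for
square free $t$.
\end{remark}

Let $\sigma$ be as in Lemma \ref{five}. It has three orbits of length $5$ on
$A[2]\setminus\{0\}$. Denote by $O_0,O_1,O_2$ the sums of the classes $E_a$ over
these orbits, and put
\[
C=L_X\cap(\sigma-1)\bigl(\NS(\bar X)\otimes\Q\bigr).
\]
This is a negative definite lattice of rank $12$. It consists of the vectors of
$L_X$ in the rational span of the $E_a$ which are orthogonal to
$E_0,O_0,O_1,O_2$.

\begin{lemma}\label{ico}
The centralizer $G$ of $\sigma$ in $\OO(C)$ is the direct product of
$\{\pm1\}$, of $\langle\sigma\rangle$ and of the alternating group
$\mathfrak A_5$. In particular, a homomorphism $G\to\{\pm1\}$ which is trivial
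on $-1$ is trivial.
\end{lemma}

\begin{proof}
Let $\mathfrak o=\Z[\zeta]$ and $\tau=\frac12(1+\sqrt5)\in\mathfrak o$. We
identify $A[2]$ with $\mathfrak o/2=\F_{16}$ in such a way that $\sigma$ is
multiplication by $\zeta$. The class $\omega$ of $\tau$ is a primitive cube
root of unity, and $1,\omega,\omega^2$ represent the three orbits. To a vector
$x=\frac12\sum n_aE_a$ with integers $n_a$, orthogonal to $E_0$ and to the
$O_j$, we attach
\[
z_j=\sum_{i=0}^4n_{\zeta^i\omega^j}\,\zeta^i\qquad(j=0,1,2).
\]
This is a bijection from the set of such vectors onto $(1-\zeta)\mathfrak o^3$.
It turns $\sigma$ into multiplication by $\zeta$, and
\[
x^2=-\tfrac1{10}\Tr_{\Q(\zeta)/\Q}(z_0\bar z_0+z_1\bar z_1+z_2\bar z_2).
\]
By (K2) we have $x\in C$ if and only if $n_a\equiv\Tr_{\F_{16}/\F_2}(ca)$ for
some $c\in\F_{16}$ and all $a$. The trace is $y+y^2+y^4+y^8$, and therefore
\[
\sum_{i=0}^4\Tr_{\F_{16}/\F_2}(c\zeta^i\omega^j)\,\zeta^i
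=(c\omega^j)^4=c^4\omega^j .
\]
Since $1-\zeta$ is a unit modulo $2$, the lattice $C$ corresponds to
$(1-\zeta)M$, where
\[
M=2\mathfrak o^3+\mathfrak o\cdot(1,\tau,\tau^{-1}).
\]
Thus $G$ is the group of $\mathfrak o$-linear automorphisms of $M$ which
preserve the standard Hermitian form. It is finite, and its scalars form the
group $\mu_{10}=\{\pm\zeta^i\}$.

The module $M$ is spanned over $\mathfrak o$ by the cyclic permutations of
\[
(\pm2,0,0)\qquad\text{and}\qquad(\pm1,\pm\tau,\pm\tau^{-1}).
\]
These $30$ vectors form the root system $H_3$. Hence $G$ contains the rotation
group $\mathfrak A_5$ of the icosahedron, which acts irreducibly on $\C^3$.

Reduction modulo $1-\zeta$ defines a homomorphism
\[
G\to\OO_3(\F_5)\cong\{\pm1\}\times\mathfrak S_5 .
\]
Its kernel is a $5$-group in $\GL_3(\C)$ and so is diagonalizable. The group
$\mathfrak A_5$ permutes the weight spaces of this kernel. There are at most
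three of them, so each is stable, and by irreducibility there is only one. Thus
the kernel consists of scalars and $G/\mu_{10}$ embeds in $\mathfrak S_5$. It
follows that $\mu_{10}\times\mathfrak A_5$ is normal in $G$, and so is its
commutator subgroup $\mathfrak A_5$. The outer automorphism of $\mathfrak A_5$
does not preserve the character of a three-dimensional irreducible
representation. Hence $G$ acts on $\mathfrak A_5$ by inner automorphisms, and
Schur's lemma gives $G=\mu_{10}\times\mathfrak A_5$.
\end{proof}

\begin{proposition}\label{self}
Let $A$ be exceptional. There is an adelic isometry of sign $-1$ from
$X=\Km(A)$ to itself if and only if $A$ is reflective.
\end{proposition}

\begin{proof}
Let $f=(g,(h_p))$ be an adelic isometry from $X$ to itself. The $h_p$ are
trivial on the orthogonal complement of $N_X$. This has the following
consequence.
\begin{itemize}
\item[$(*)$] If $V\subset L_X\otimes\Q$ is a $g$-stable subspace orthogonal to
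$N_X$, then $g$ preserves the lattice $V\cap L_X$ and agrees there with every
$gh_p$.
\end{itemize}
In particular $g$ restricts to an equivariant Hodge isometry of $T_X$ and to an
element of the group $G$ of Lemma \ref{ico}. Replacing $g$ by $-g$ does not
change $\eps(f)$. By Lemma \ref{five} we may therefore assume that $g|_{T_X}$
has odd order. Put $u=gh_5$.

Let $S$ be a lattice, $\bar S=S/5S$, and let $R_S$ be the radical of $\bar S$.
We define a quadratic character of $\OO(S)$ by
\[
\kappa_S(\gamma)=\det(\gamma|_{R_S})\;\theta(\gamma|_{\bar S/R_S})
\ \in\ \F_5^\times/(\F_5^\times)^2 .
\]
Then $\kappa_{T_X}(g)=1$, because the order is odd. Next we apply Lemma
\ref{sign}.2 to the isometry $-1$ of $\bigoplus_{a\ne0}\F_5E_a$ and to the span
of the $O_j$. This span is isotropic, and its orthogonal complement is $C/5C$.
We obtain $\kappa_C(-1)=(-1)^{15}$, which is a square. By Lemma \ref{ico} the
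character $\kappa_C$ is trivial on $G$.

Consider the $u$-stable primitive sublattice
\[
\NS(\bar X)^\sigma\otimes\Z_5=
\alpha(\NS(\bar A)\otimes\Z_5)\oplus\Z_5E_0\oplus\bigoplus_j\Z_5O_j
\]
of $L_{X,5}$. Its orthogonal complement is $(T_X\oplus C)\otimes\Z_5$. Let $P$
be its image in $L_X/5L_X$ and $R$ the radical of $P$. Since
$\kappa_{T_X}(g)=\kappa_C(g)=1$, Lemma \ref{sign} gives
\begin{equation}\label{final}
\eps(f)=\leg{\theta(u|_{P/R})} .
\end{equation}

Suppose first that the intersection form of $\NS(\bar A)$ vanishes modulo $5$.
Then $P/R=\F_5E_0$. As $Q(E_0)=-1$ is a square, we get $\eps(f)=1$.

Otherwise $\Gamma$ acts non-trivially on $\NS(\bar A)$, and $5\nmid m$ in the
notation \eqref{tmD}. Then
\[
P/R=\F_5E_0\oplus\F_5\,\alpha(D).
\]
The group $\Gamma$ acts on the two lines through $1$ and $\chi$, so $u$ acts on
each of them by a sign. Assume that $\eps(f)=-1$. Since $Q(\alpha(D))=-2m$,
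formula \eqref{final} shows that $u$ acts as $-1$ on the second line and that
$m\equiv\pm1\bmod5$.

We claim that $g\alpha(D)=-\alpha(D)$. Let $S\subset\NS(\bar X)$ be the
sublattice on which $\Gamma$ acts through $\chi$. By $(*)$ it is enough to show
that every isometry of $S$ preserves the line through $\alpha(D)$. A Galois
orbit in $A[2]$ contributes at most one dimension to $S\otimes\Q$. If it does
contribute, it splits into two $\sigma$-stable halves of equal size and hence
has ten elements. So either $S$ has rank one, and we are done, or
\[
\Z\alpha(D)\oplus\Z F\ \subset\ S\ \subset\
\tfrac12\bigl(\Z\alpha(D)\oplus\Z F\bigr),
\]
where $F$ is the difference of two of the $O_j$. The second inclusion follows
from (K3). In this case $\OO(S)$ contains the reflections in $\alpha(D)$ and in
$F$. If they did not generate $\OO(S)$, this group would contain a rotation of
order $3$ or $4$. Then $S$ would be similar to the hexagonal or the square
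lattice, and $\ord_5\det S$ would be even. But $\alpha(D)^2=-4m$ and $F^2=-20$,
so $\ord_5\det S=1$. This proves the claim.

A suitable odd power of $g$ is now the identity on $T_X$ and $-1$ on
$\alpha(D)$. By $(*)$ and (K1) it preserves $\alpha(H^\perp)$. Hence $s_D$
preserves $H^\perp$, and $A$ is reflective by Lemma \ref{glue}.2.

Conversely, let $A$ be reflective and put $g=s_{\alpha(D)}$. This is an
equivariant rational Hodge isometry. For $p\nmid2m$ it preserves $L_{X,p}$, and
we take $h_p=1$. For $p\mid m$, Lemma \ref{glue} shows that $gh_p$ preserves
$L_{X,p}$ with $h_p=1$ or $h_p=s_{\alpha(H)}$. For $p=2$ we take
$h_2=s_{\alpha(H)}$. The map $s_Ds_H$ is $-1$ on the unimodular lattice
$\NS(\bar A)\otimes\Z_2$ and $1$ on its complement. It is therefore the
identity on $H^2(A,\Z_2)$ modulo $2$, and $gh_2$ preserves $L_{X,2}$ by (K3).
We have constructed an adelic isometry with $h_5=1$. By Lemma \ref{sign}.1 its
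sign is $\bigl(\frac{-2m}5\bigr)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{partners} we may assume that $A$ is exceptional. Let $f$ be the
adelic isometry of sign $-1$ from Corollary \ref{minus}. If
$\Km(\widehat A)\cong\Km(A)$, then $f$ gives an adelic isometry of sign $-1$
from $\Km(A)$ to itself, and $A$ is reflective by Proposition \ref{self}. If
$A$ is reflective, we compose $f$ with the adelic isometry provided by that
proposition. The composite has sign $1$, and Proposition \ref{kummer} gives
$\Km(A)\cong\Km(\widehat A)$.
\end{proof}

We can now answer Shioda's question over $k$ in Picard number one. A quadratic
twist of $A$ has the same Kummer surface as $A$, so we count Kummer structures
up to such twists. By $\nu(t)$ we denote the number of primes dividing $t$.

\begin{theorem}\label{shioda}
Let $A$ be an abelian surface over a field $k$ of characteristic $0$ with
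$\NS(\bar A)=\Z H$ and $H^2=2t$. Let $B$ be any abelian surface over $k$.

{\rm (i)} Suppose that $5\nmid t$ or $5\nmid[k(A[2]):k]$. Then
$\Km(B)\cong\Km(A)$ if and only if $B$ is a quadratic twist of $A_d$ for some
$d\|t$. Up to twist there are $2^{\nu(t)}$ such surfaces.

{\rm (ii)} Suppose that $5$ divides both $t$ and $[k(A[2]):k]$. Then
$\Km(B)\cong\Km(A)$ if and only if $B$ is a quadratic twist of $A_d$ for some
$d\|t$ with $\eps(d)=1$, where $\eps(d)$ is given by \eqref{epsd}. Up to twist
there are $2^{\nu(t)-1}$ such surfaces.
\end{theorem}

\begin{proof}
Assume that $\Km(B)\cong\Km(A)$. We first show that $\bar B\cong\bar A_d$ for
some $d$. This is \cite[Theorem~1.5 and Proposition~1.6]{GH}; we include the
argument for arbitrary $t$. By (K1) the transcendental lattices of $A$ and $B$
are Hodge isometric. In particular $\NS(\bar B)$ is generated by an ample class
$H'$ of square $2t$. Sending $H$ to $H'$ we obtain a Hodge isometry
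$\psi:H^2(A,\Q)\to H^2(B,\Q)$. By Lemma \ref{glue}.1, for each $p$ one of the
maps $\psi$ and $\psi s_H$ is $p$-integral, and for $p\nmid t$ both are. Choose
$d\|t$ so that its prime divisors are those $p$ at which $\psi$ is not
integral. By Proposition \ref{isogeny}.1 the map $\psi\psi_d^{-1}$ is a Hodge
isometry $H^2(A_d,\Z)\to H^2(B,\Z)$. Shioda's Torelli theorem \cite{S2} says
that $B$ is then geometrically isomorphic to $A_d$ or to its dual $A_{t_d}$.

An abelian surface of Picard number one in characteristic $0$ has endomorphism
ring $\Z$. Hence the forms of $A_d$ over $k$ are its quadratic twists. Moreover
$\pi_d$ generates $\operatorname{Hom}(\bar A,\bar A_d)$ and has degree $d^2$,
so the $\bar A_d$ are pairwise non-isomorphic. It remains to decide for which
$d$ we have $\Km(A_d)\cong\Km(A)$.

In case (i) the surface $A$ is not exceptional. For odd $d$ the isomorphism
follows from Propositions \ref{isogeny} and \ref{kummer}. If $d$ is even, then
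$t$ is even, and $5\nmid[k(A[2]):k]$ by Lemma \ref{five}. Since $t_d$ is odd,
$A_{t_d}$ has the same $2$-torsion as $A$ and is not exceptional. Its dual is
$A_d$, so Theorem \ref{partners} gives
$\Km(A_d)\cong\Km(A_{t_d})\cong\Km(A)$.

In case (ii) the surface $A$ is exceptional and not reflective, and $t$ is odd.
By Propositions \ref{isogeny}, \ref{kummer} and \ref{self} we have
$\Km(A_d)\cong\Km(A)$ if and only if $\eps(d)=1$. Since $\eps(t_d)=-\eps(d)$,
this holds for exactly one half of all $d$.
\end{proof}

\begin{example}
Case (ii) occurs over $\Q$. Let $J$ be the Jacobian of the curve
\[
y^2=q(x),\qquad q(x)=x^5+(x+1)^2 .
\]
The polynomial $q$ is irreducible modulo $2$, and modulo $3$ it has the
irreducible factors $x^2+1$ and $x^3-x+1$. So its Galois group is
$\mathfrak S_5$, and this implies $\operatorname{End}(\bar J)=\Z$ by a theorem
of Zarhin \cite{Z}. The function $y-x-1$ has divisor $5(0,1)-5\infty$. Hence
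the class $\eta$ of $(0,1)-\infty$ is a rational point of order $5$. Put
\[
A=J/\langle\eta\rangle .
\]
Five times the theta class descends to a class $H$ on $A$ with $H^2=10$, and
$H$ generates $\NS(\bar A)$. The field $\Q(A[2])=\Q(J[2])$ is the splitting
field of $q$. The Galois group of a quintic has order divisible by $5$ exactly
when the quintic is irreducible. Therefore Theorem \ref{main} gives, for every
field $K$ of characteristic $0$,
\[
\Km(A)_K\cong\Km(\widehat A)_K
\quad\Longleftrightarrow\quad q\text{ is reducible over }K .
\]
The two surfaces are not isomorphic over $\Q$, over $\Q_2$, or over any number
field of degree at most $4$. On the other hand they are isomorphic over
$\overline{\Q}$ and derived equivalent over $\Q$. By Lemma \ref{derived} their
lattices $H^2_{\text{\'et}}(\,\cdot\,,\Z_p(1))$ are isometric as Galois modules
for every $p$.
\end{example}

\end{document}
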